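\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\ri{{\rm i}}
\def\rd{\,{\rm d}}
\def\br{\mathbb R}
\def\bz{\mathbb Z}
\def\bc{\mathbb C}
\def\cC{\mathcal C}
\def\cU{\mathcal U}
\def\cW{\mathcal W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Li}{Li}

\title{A Brunn--Minkowski theorem for partition statistics\\ and Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a class of $q$-series in any number of variables. It contains the generating functions of Dyson's rank, the crank and Garvan's $k$-rank, G\"ottsche's products, and the characters of affine Verma modules. Each series has an associated polyhedral cone. We prove that at every lattice point at a large distance $\ell$ inside this cone, the coefficients are strictly log-concave in all directions not parallel to a facet, and agree with their log-concave envelope up to a factor $1+e^{-c\sqrt\ell}$. In particular, for every smooth projective surface $S$ and every $n$, the nonzero Betti numbers of the Hilbert scheme $S^{[n]}$ are log-concave outside a number of extreme degrees bounded in terms of $S$. If $p_g(S)>0$, the same is true of the rows and columns of the Hodge diamond, away from its boundary.
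\end{abstract}

{\small\noindent\textbf{\textit{Keywords and phrases---}} Partitions; Log-concavity; Hilbert schemes; Circle method; Pr\'ekopa--Leindler inequality

\noindent\textbf{\textit{Mathematics Subject Classification 2020---}} Primary 11P82; Secondary 05A20; 14C05; 52A40}

\section{Introduction and statement of results}
\subsection{Background}

A \emph{partition} of $n$ is a way of writing $n$ as an unordered sum of positive integers, and $p(n)$ counts these ways. Put $(u;q)_J=\prod_{0\le j<J}(1-uq^j)$ for $0\le J\le\infty$. For $k\ge1$, Garvan \cite{Ga} defined the \emph{$k$-rank} numbers by
\begin{equation}\label{krank}
\sum_{n\ge0}N_k(m,n)q^n=\frac1{(q;q)_\infty}\sum_{j\ge1}(-1)^{j-1}q^{j((2k-1)j-1)/2+|m|j}(1-q^j).
\end{equation}
The cases $k=1$ and $k=2$ give the distributions of the crank \cite{AG} and the rank \cite{Dy}, the statistics behind Ramanujan's congruences for $p(n)$.

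A sequence $(c_m)$ is \emph{log-concave} if $c_m^2\ge c_{m-1}c_{m+1}$. Bringmann, Jennings-Shaffer and Mahlburg \cite{BJM} and Ji and Zang \cite{JZ} conjectured this property for the rank and the crank, apart from the extreme values of $m$. Zhou \cite{Zh} proved it for every $k$ and all large $n$. His main tool is the following formula, in which $\beta_n=\pi/\sqrt{6(n-1/24)}$.

\begin{theorem}[Zhou]\label{zhou}
As $n-|m|\to\infty$,
$$\log\frac{N_k(m,n)^2}{N_k(m-1,n)N_k(m+1,n)}\sim\frac{\beta_n^2}2{\rm sech}^2\Big(\frac{m\beta_n}2\Big)+\frac3{\pi^2}\beta_{n-|m|}^3.$$
\end{theorem}

Since then Bringmann, Man and Rolen \cite{BMR} have proved the unimodality conjecture for the rank, and Mao, Shi and Zhu \cite{MSZ} have settled the log-concavity conjectures for $k=1,2$ completely. The log-concavity proofs depend on \eqref{krank}, which expresses $N_k(m,n)$ as one alternating sum of partition numbers.

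Many other families have generating functions with poles of the same kind. Let $S$ be a smooth connected complex projective surface, and $S^{[n]}$ its Hilbert scheme of $n$ points. By G\"ottsche \cite{Go} and G\"ottsche--Soergel \cite{GS},
\begin{equation}\label{gs}
\sum_{n,i,j}h^{i,j}(S^{[n]})z_1^{i-n}z_2^{j-n}q^n
=\frac{\prod_{i+j\text{ odd}}(-z_1^{i-1}z_2^{j-1}q;q)_\infty^{h^{i,j}(S)}}{\prod_{i+j\text{ even}}(z_1^{i-1}z_2^{j-1}q;q)_\infty^{h^{i,j}(S)}}.
\end{equation}
Limiting profiles of such invariants are studied in \cite{HR,MZ}. Pahari \cite{Pa} has determined when the edge $(h^{i,0}(S^{[n]}))_i$ of the Hodge diamond is log-concave.

Okounkov \cite{Ok} proposed a general reason for log-concavity: the logarithm of a multiplicity is an entropy, and in the classical limit its concavity is a Brunn--Minkowski inequality. Barvinok \cite{Ba} proved approximate inequalities of this type for contingency tables. Exact results are known along root directions for $\mathfrak{sl}_n$ \cite{HMMS}, and along all lines for unimodular vector partition functions \cite{LM}. They can fail for Verma modules of other types \cite{KMS}.

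The Brunn--Minkowski inequality often shows that a \emph{limiting} profile is log-concave; see \cite{BGH}. That is not enough here. The profile of the rank has exponential tails, and for most $m$ the sign in Theorem \ref{zhou} is decided by the second term, which the profile does not see. We show that the Brunn--Minkowski mechanism nevertheless governs the individual coefficients, in any number of variables and up to a bounded distance from the boundary.

\subsection{Main results}

Let $d\ge1$ and $D=d+1$. We write $x=(\bar x,x_D)\in\br^d\times\br$ and $\delta=(0,\dots,0,1)$. For $\xi=(\sigma,\tau)\in\bc^d\times\bc$ put $X^x=e^{-\ip\xi x}$ and $q=X^\delta=e^{-\tau}$.

Fix a finite list $A$ of nonzero vectors in $\bz^D$, with repetitions allowed. \emph{We assume throughout that the convex cone $\cC$ spanned by $A$ contains no line and has $\delta$ in its interior.} Write $\cC=\bigcap_i\{\ell_i\ge0\}$, with one linear form $\ell_i$ for each facet, normalized by $\ell_i(\delta)=1$. The \emph{depth} of $x$ is
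$$\ell(x)=\min_i\ell_i(x).$$
On $\cC$ it is comparable to the distance from the boundary. A vector $v$ is \emph{transversal} if $\ell_i(v)\ne0$ for every $i$. Put $\cU=\{\eta\in\br^D:\ip\eta a>0\text{ for all }a\in A\}$.

For $P:\bz^D\to\br$ let
$$F(\xi)=\sum_xP(x)X^x,\qquad F_J=F\prod_{a\in A}(X^a;q)_J\quad(0\le J\le\infty).$$
We call $P$ \emph{admissible} if $F$ converges absolutely for $\Re\xi\in\cU$, if $F_\infty$ continues holomorphically to $\Re\tau>0$, and if the following major and minor arc conditions hold.
\begin{itemize}
\item[(A1)] For some $r_0>0$, the function $F_\infty$ has a holomorphic logarithm, real at real points, on the region $|\sigma|<r_0$, $0<|\tau|<r_0$, $|\arg\tau|<\pi/4$. There $\tau\log F_\infty$ tends uniformly to a function $\omega(\sigma)$ as $\tau\to0$, and $\kappa:=\omega(0)+\pi^2|A|/6>0$.
\item[(A2)] For every $\rho>0$ there is $\kappa'<\kappa$ such that $|F_1(\eta+\ri\theta)|\le e^{\kappa'/t}$ whenever $t=\eta_D>0$ is small enough, $\ip\eta a\ge-t/2$ for all $a\in A$, and $\theta\in[-\pi,\pi]^D$ satisfies $|(\bar\theta,\theta_D/t)|\ge\rho$.
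\end{itemize}
Only leading exponential orders occur in these conditions, and no modularity is required.

\begin{proposition}\label{adm}
{\rm(i)} Let $B$ be a finite, possibly empty, list in $\bz^D$. If the vectors $\bar a$ and $\bar b$ $(a\in A,\ b\in B)$ together generate $\bz^d$, then the coefficients of
\begin{equation}\label{prod}
\prod_{b\in B}(-X^b;q)_\infty\Big/\prod_{a\in A}(X^a;q)_\infty
\end{equation}
are admissible.

{\rm(ii)} For each $k\ge1$ the function $N_k$ is admissible, with $A=\{(1,1),(-1,1)\}$.
\end{proposition}

The condition in (i) only excludes series supported on a proper sublattice. Our two main theorems are the following.

\begin{theorem}\label{main1}
Let $P$ be admissible. There are $c,\ell_0>0$ such that for all $x\in\bz^D$ with $\ell(x)\ge\ell_0$ and all transversal $v\in\bz^D$, we have $P(x)>0$ and
$$P(x+v)P(x-v)\le\big(1-c\,\ell(x)^{-3/2}\big)P(x)^2.$$
\end{theorem}

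\begin{theorem}\label{main2}
Let $P$ be admissible. There are $c,\ell_0>0$ with the following property. If $x\in\bz^D$ has $\ell(x)\ge\ell_0$, and $x=\sum\lambda_jx_j$ is any convex combination of points $x_j\in\bz^D$ with $P(x_j)>0$, then
$$\prod_jP(x_j)^{\lambda_j}\le\big(1+e^{-c\sqrt{\ell(x)}}\big)P(x).$$
\end{theorem}

In both theorems $|x|$ may be arbitrarily large compared with $\ell(x)$. The constants depend neither on $v$ nor on the $x_j$. We give three applications.

\begin{corollary}\label{hilb}
Let $S$ be a smooth connected complex projective surface. Put $e=1$ if $b_1(S)>0$ and $e=2$ otherwise. There is a constant $i_0=i_0(S)$ such that the following hold for every $n$.

{\rm(i)} If $i_0\le i\le4n-i_0$ and $e\mid i$, then
$$b_i(S^{[n]})^2>b_{i-e}(S^{[n]})\,b_{i+e}(S^{[n]}).$$

{\rm(ii)} Suppose $p_g(S)>0$. If $i_0\le i,j\le2n-i_0$ and $e\mid i+j$, then for all nonzero integers $u,v$,
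$$h^{i,j}(S^{[n]})^2>h^{i+u,j+v}(S^{[n]})\,h^{i-u,j-v}(S^{[n]}).$$
\end{corollary}

By \eqref{gs}, $b_i(S^{[n]})$ is independent of $n$ for $n\ge i$. Hence for large $n$ the whole sequence $(b_{ei}(S^{[n]}))_i$ is log-concave if and only if the sequence of stable values is. For $S=\mathbb P^2$ the latter begins $1,2,6$, so $i_0$ cannot be omitted.

\begin{corollary}\label{ranks}
For each $k\ge1$ there is $\ell_0$ such that
$$N_k(m,n)^2>N_k(m+u,n+v)\,N_k(m-u,n-v)$$
for all integers $m,n,u,v$ with $n-|m|\ge\ell_0$ and $|u|\ne|v|$.
\end{corollary}

The case $(u,v)=(1,0)$ is due to Zhou.

\begin{corollary}\label{verma}
Let $P$ be the Kostant partition function of an untwisted affine Lie algebra of any type, with simple roots $\alpha_0,\dots,\alpha_d$. Then Theorems \ref{main1} and \ref{main2} hold for $P$. Here $\ell(\sum x_i\alpha_i)\asymp\min x_i$, and $\sum v_i\alpha_i$ is transversal if and only if every $v_i$ is nonzero.
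\end{corollary}

\begin{remark}
Both theorems are sharp up to the constants. The exponent $3/2$ is optimal by Theorem \ref{zhou}. Moreover, for $m\ge2$ formula \eqref{krank} gives
$$N_1(m-1,2m)=N_1(m,2m+1)=N_1(m+1,2m+2)-1=p(m+1)-p(m)-1.$$
Thus in the direction $(1,1)$ the crank violates log-concavity at every large depth $\ell$, by a factor of at least $1+e^{-C\sqrt\ell}$. So transversality is needed in Theorem \ref{main1}, and the error term in Theorem \ref{main2} has the right shape.
\end{remark}

\begin{remark}
We do not compute $\ell_0$, so the explicit ranges of \cite{MSZ} are not recovered. The assumption on $\delta$ excludes one-sided statistics such as the number of parts. It is also the reason for the hypothesis $p_g>0$ in Corollary \ref{hilb}(ii).
\end{remark}

The proofs do not expand $P(x)$ asymptotically. We weight $P$ by $e^{-\ip\eta x}$, so that each factor $(1-X^w)^{-1}$ becomes a geometric random variable, as in Fristedt \cite{Fr}. With $t=\eta_D$ and a small fixed $\varepsilon$, we replace the first $\varepsilon/t$ variables of each product $(X^a;q)_\infty^{-1}$ by exponential ones, whose sum has a log-concave density. The replacement is exact up to a box spline, an identity going back to Dahmen and Micchelli \cite{DM}; its inverse is the Todd operator used in \cite{BV}. The key point is that the rest of $F$ absorbs the Todd correction and is still log-concave, up to an error $e^{-c/t}$. Pr\'ekopa's theorem then applies to the convolution. The poles of $F$ never enter the circle method, and this gives the uniformity.

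Section \ref{s2} collects tools from convexity and asymptotic analysis. In Section \ref{s3} we prove Proposition \ref{adm} and estimate $F$ with its first poles removed. In Section \ref{s4} the circle method produces a log-concave approximation to $P$. Section \ref{s5} deduces the theorems and corollaries.

\section{Preliminaries}\label{s2}
\subsection{Notation}

We write $f\ll g$ or $f=O(g)$ for $|f|\le Cg$, and $f\asymp g$ if $f\ll g\ll f$. The positive constants $c,C$ may change from line to line. They depend only on $P$, $A$ and parameters already fixed. The letter $t$ denotes $\eta_D$ whenever a vector $\eta$ is present.

Since $\delta$ is a combination of all the $a\in A$ with positive coefficients, and $A$ spans $\br^D$,
\begin{equation}\label{eta}
|\eta|\ll t\qquad\text{if }t>0\text{ and }\ip\eta a\ge-t/2\text{ for all }a\in A.
\end{equation}
Every $\eta\in\cU$ can be written as $\sum c_i\ell_i$ with $c_i\ge0$ and $\sum c_i=t$. In particular $\ip\eta x\ge t\,\ell(x)$.

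\subsection{Log-concave functions}

We use the Pr\'ekopa--Leindler inequality \cite[Theorem 7.1]{Gar} in the following form. If $f,f_+,f_-\ge0$ are integrable on $\br^N$ and $f_+(y+u)f_-(y-u)\le f(y)^2$ for all $y,u$, then
\begin{equation}\label{PL}
\int f_+\int f_-\le\Big(\int f\Big)^2.
\end{equation}
We also use Pr\'ekopa's theorem: integrating out some variables of a log-concave function leaves a log-concave function.

\begin{lemma}\label{family}
Let $e_0,e_1,\dots$ be independent exponential variables of mean $1$. Let $\lambda$ lie in a fixed compact subset of $(0,\infty)$, and let $f$ be the log-concave density on $\br^2$ of
$$\Big(\sum_{0\le j<J}\frac{e_j-1}{\lambda+j},\ \frac1{\sqrt J}\sum_{0\le j<J}(e_j-1)\Big).$$
For each $\alpha>0$ there are $R,c>0$ such that for all large $J$, uniformly in $\lambda$:

{\rm(i)} $f(z+u)f(z-u)\le f(z)^2e^{-c\min(1,|u|^2)}$ for $|z|\le R$ and all $u\in\br^2$;

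{\rm(ii)} $f\cdot\mathbf 1_{|z|>R}\le f*m$ for some positive measure $m$ of mass at most $\alpha$.
\end{lemma}

\begin{proof}
The characteristic function is $\hat f(\theta)=\prod_{j<J}e^{-\ri y_j}/(1-\ri y_j)$, where $y_j=\theta_1/(\lambda+j)+\theta_2/\sqrt J$. For large $J$, the sum of $y_j^2$ over any residue class modulo $6$ is $\gg|\theta|^2$, because the coefficient of $\theta_1\theta_2$ is $O(J^{-1/2}\log J)$. Hence
$$|\hat f(\theta)|=\prod_{j<J}(1+y_j^2)^{-1/2}\ll(1+|\theta|)^{-6}.$$
The logarithm of the $j$th factor is $-y_j^2/2+O(|y_j|^3)$. Using this for large $j$, we find that as $J\to\infty$, uniformly in $\lambda$,
$$\hat f(\theta)\to e^{-\theta_2^2/2}\prod_{j\ge0}\frac{e^{-\ri\theta_1/(\lambda+j)}}{1-\ri\theta_1/(\lambda+j)}
=e^{-\theta_2^2/2}\,e^{\ri\theta_1\Gamma'(\lambda)/\Gamma(\lambda)}\,\frac{\Gamma(\lambda-\ri\theta_1)}{\Gamma(\lambda)}.$$
By Fourier inversion, $f$ converges uniformly, with two derivatives, to a translate of
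$$\frac1{\sqrt{2\pi}\,\Gamma(\lambda)}\exp\big(-\lambda z_1-e^{-z_1}-z_2^2/2\big).$$
So for any $R$ and all large $J$ we have $-\nabla^2\log f\ge c(R)>0$ on $|z|\le R+1$. This gives (i) for $|u|\le1$. It follows for $|u|>1$ because $f(z+su)f(z-su)$ is non-increasing in $s\ge0$.

The convergence and log-concavity also give $f\gg1$ on the unit disc and $f(z)\ll e^{-c|z|}$, with constants independent of $R$. Thus the inequality in (ii) holds with ${\rm d}m=Ce^{-c|z|}\mathbf 1_{|z|>R-1}\rd z$. The mass of $m$ is at most $\alpha$ if $R$ is large.
\end{proof}

\subsection{A saddle point estimate}

\begin{lemma}\label{saddle}
Let $\phi_t$ be holomorphic on a fixed ball about $0$ in $\bc^D$ and real at real points, with $\phi_t(0)=0$. Suppose that $\phi_t\to\phi$ uniformly as $t\to0^+$, and that $\nabla^2\phi(0)$ is positive definite. Put $Y_0=-\nabla\phi(0)$ and
$$I_t(Y)=\int_{|\theta|\le r}\exp\Big(\frac{\phi_t(\ri\theta)+\ri\ip\theta Y}t\Big)\rd\theta\qquad(Y\in\br^D).$$
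If $r>0$ and then $r'>0$ are chosen small enough, then for all small $t$:

{\rm(i)} $|I_t(Y)|\le e^{-c/t}$ for $|Y-Y_0|\ge r'$;

{\rm(ii)} $I_t(Y)>0$ and $-\nabla^2\log I_t(Y)\ge c/t$ for $|Y-Y_0|\le r'$.

\noindent The conclusions are uniform in any further parameter for which the convergence is uniform.
\end{lemma}

\begin{proof}
The function $I_t$ is real. After adding a linear form to $\phi_t$ we may assume $Y_0=0$. The derivatives of $\phi_t$ converge as well. So by Taylor's formula there are $r_1,c_1>0$ such that, for small $r$ and $t$,
$$\Re\phi_t(\zeta+\ri\theta)\le\phi_t(\zeta)-c_1|\theta|^2\qquad(\zeta,\theta\in\br^D,\ |\zeta|\le r_1,\ |\theta|\le r).$$
Put $E(\zeta)=\phi_t(\zeta)+\ip\zeta Y$. It is uniformly convex on the real ball $|\zeta|\le r_1$, and $E(0)=0$. If $E(\zeta)\le0$ at a point of this ball, then $E\le0$ on the segment $[0,\zeta]$. Translating the contour along that segment, by Stokes' theorem, gives
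\begin{equation}\label{shift}
I_t(Y)=\int_{|\theta|\le r}e^{E(\zeta+\ri\theta)/t}\rd\theta+O\big(e^{-c_1r^2/t}\big).
\end{equation}

For $|Y|\ge r'$ take $\zeta=-sY/|Y|$ with a small fixed $s>0$. Then $E(\zeta)\le Cs^2-sr'+o(1)\le-c$, which proves (i).

For $|Y|\le r'$ let $\zeta$ be the real minimum point of $E$. If $r'$ and $t$ are small, then $\nabla E(\zeta)=0$ and $-c_1r^2/2\le E(\zeta)\le0$. Replace $Y$ by $Y+\sqrt t\,w$, with $w$ in a bounded subset of $\bc^D$. The same contour shift applies, and the error in \eqref{shift} grows by a factor of at most $e^{C/\sqrt t}$. Put $\Sigma=\nabla^2\phi_t(\zeta)$ and substitute $\theta=\sqrt t\,u$. By dominated convergence,
$$t^{-D/2}e^{-E(\zeta)/t-\ip\zeta w/\sqrt t}\,I_t(Y+\sqrt t\,w)=\frac{(2\pi)^{D/2}}{\sqrt{\det\Sigma}}\,e^{-\ip w{\Sigma^{-1}w}/2}+o(1),$$
uniformly in $Y$ and $w$. Both sides are holomorphic in $w$, so we may differentiate. We obtain $I_t(Y)>0$ and $-t\nabla^2\log I_t(Y)=\Sigma^{-1}+o(1)$.
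\end{proof}

\section{Asymptotics for the generating functions}\label{s3}
\subsection{Infinite products: proof of Proposition \ref{adm}(i)}\label{s31}

Here $F_\infty=\prod_b(-X^b;q)_\infty$ is holomorphic for $\Re\tau>0$. For small $\sigma$, the function $\tau\log F_\infty$ is a Riemann sum along the ray through $\tau$. It converges uniformly to
$$\omega(\sigma)=\sum_{b\in B}\int_0^\infty\log\big(1+e^{-\ip\sigma{\bar b}-u}\big)\rd u.$$
Thus (A1) holds with $\kappa=\pi^2(2|A|+|B|)/12$.

Let $\eta$ be as in (A2). By \eqref{eta} and Riemann sums, $t\log F_1(\eta)\to\kappa$. No factor $1+X^w$ or $(1-X^w)^{-1}$ of $F_1$ increases in modulus when $\eta$ is replaced by $\eta+\ri\theta$. Consider $w=a+j\delta$ with $a\in A\cup B$ and $1/t\le j\le2/t$. Then $|X^w|$ stays in a compact subset of $(0,1)$, so the modulus of this factor is multiplied by at most $\exp(-c(1-\cos\ip\theta w))$.

It therefore suffices to bound from below the mean of $1-\cos\ip\theta w$ over these $w$. Suppose that this mean tends to $0$ along a sequence with $t\to0$. Then the mean of $e^{\ri j\theta_D}$ tends to $1$ in modulus, so $\theta_D/t\to0$. It follows that $e^{\ri\ip{\bar\theta}{\bar a}}\to1$ for every $a\in A\cup B$. These $\bar a$ generate $\bz^d$, so $\bar\theta\to0$. This contradicts $|(\bar\theta,\theta_D/t)|\ge\rho$ and proves (A2).\qed

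\subsection{The $k$-rank: proof of Proposition \ref{adm}(ii)}

Put $z=e^{-\sigma}$. For $|\Re\sigma|<\Re\tau$ we may multiply \eqref{krank} by $z^m$ and sum over $m$. This gives $F=Z/(q;q)_\infty$, where
\begin{equation}\label{Z}
Z=\sum_{j\ge1}(-1)^{j-1}\frac{q^{j((2k-1)j-1)/2}(1-q^j)(1-q^{2j})}{(1-zq^j)(1-q^j/z)}.
\end{equation}
Hence $F_\infty=(zq;q)_\infty(q/z;q)_\infty F$ is holomorphic for $\Re\tau>0$. For generic $\sigma$ we can write
$$Z=-\sum_{j\in\bz}(-1)^j\,\Xi(j\tau),\qquad\Xi(u)=e^{-(k-1/2)u^2/\tau}\,\frac{\sinh(u/2)\sinh u}{\cosh u-\cosh\sigma}.$$

Let $\varphi=\arg\tau$ satisfy $|\varphi|\le\pi/4$, and fix $0<h\le1/(2k)$. We integrate $\pi\Xi(u)/(\tau\sin(\pi u/\tau))$ around the strip bounded by the lines $u=e^{\ri\varphi}(y\pm\ri h)$, $y\in\br$. On these lines
$$|\sin(\pi u/\tau)|\ge\sinh(\pi h/|\tau|),\qquad|\tau|\,\Re(u^2/\tau)=(y\mp h\tan\varphi)^2\cos\varphi-h^2/\cos\varphi,$$
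and $(k-1/2)h^2/\cos\varphi\le h$. Suppose that the points $\pm\sigma+2\pi\ri\bz$ are at distance at least $h/2$ from the lines. Then the fraction in $\Xi$ is $O(e^{|u|/2})$ there, and the integral is $O(e^{-2h/|\tau|})$ as $\tau\to0$.

First take $h=1/(2k)$ and $|\sigma|\le h/2$. The poles in the strip are $\pm\sigma$ and the points of $\tau\bz$, so
$$Z=\frac{2\pi\sinh(\sigma/2)}{\tau\sin(\pi\sigma/\tau)}\,e^{-(k-1/2)\sigma^2/\tau}+O\big(e^{-2h/|\tau|}\big).$$
The modular transformation of Jacobi's theta function gives, uniformly in the same region,
$$\frac{(zq;q)_\infty(q/z;q)_\infty}{(q;q)_\infty^2}=\frac{\tau\sin(\pi\sigma/\tau)}{2\pi\sinh(\sigma/2)}\,e^{\sigma^2/(2\tau)}(1+o(1)).$$
The right side is $O(e^{4|\sigma|/|\tau|})$. Hence, for $|\sigma|<r_0$ with $r_0$ small,
$$F_\infty=(q;q)_\infty\,e^{-(k-1)\sigma^2/\tau}(1+o(1)),$$
and by continuity this holds for non-generic $\sigma$ too. So (A1) holds with $\omega(\sigma)=-\pi^2/6-(k-1)\sigma^2$ and $\kappa=\pi^2/6$.

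In (A2) we have $|\Re\sigma|\le3t/2$, and we may assume $\rho\le1$. By \eqref{Z}, $(1-zq)(1-q/z)Z\ll t^{-3}$. If $|\theta_2|\ge\rho t/2$, the argument of Subsection \ref{s31} gives $|(q;q)_\infty|^{-1}\le e^{(\kappa-c)/t}$, which suffices. Otherwise $|\varphi|\le\pi/4$ and $\rho/2\le|\theta_1|\le\pi$. The points $\pm\sigma+2\pi\ri\bz$ are then at distance at least $\rho/4$ from the line $\tau\br$. Taking $h=\min(\rho/8,1/(2k))$ gives $Z\ll e^{-c/t}$. Since $|(q;q)_\infty|^{-1}\le e^{\kappa/t}$, this proves (A2).\qed

\subsection{Removing the first poles}

From now on $P$ is any admissible function. For $\varepsilon>0$ define
$$\psi(\sigma,s)=\frac1{1+s}\Big(\omega(\sigma)+\sum_{a\in A}\Li_2\big(e^{-\varepsilon(1+s)-\ip\sigma{\bar a}}\big)\Big),\qquad\Li_2(u)=\sum_{n\ge1}\frac{u^n}{n^2}.$$
As $\varepsilon\to0$, both $\psi(0)$ and $-\partial_s\psi(0)=\psi(0)-|A|\varepsilon\log(1-e^{-\varepsilon})$ tend to $\kappa$.

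\begin{lemma}\label{curv}
There are $c_0,\varepsilon_0>0$ and $0<\rho<\min(r_0,1)/2$ such that
$$\Re\psi(\ri\theta)\le\psi(0)-c_0|\theta|^2\qquad(0<\varepsilon\le\varepsilon_0,\ \theta\in\br^D,\ |\theta|\le\rho).$$
\end{lemma}

\begin{proof}
In this proof $o(\cdot)$ refers to the limit $(\varepsilon,\theta)\to0$. Write $\theta=(\bar\theta,y)$ and $\alpha_a=\ip{\bar\theta}{\bar a}+\varepsilon y$, and put
$$U_a=\sum_{n\ge1}e^{-n\varepsilon}\frac{1-\cos n\alpha_a}{n^2},\qquad V_a=\sum_{n\ge1}e^{-n\varepsilon}\frac{\sin n\alpha_a}{n^2},\qquad U=\sum_{a\in A}U_a.$$
Each fixed term of $U_a$ is asymptotic to $\alpha_a^2/2$, so $\alpha_a^2=o(U_a)$. Applying the Cauchy--Schwarz inequality to the terms $n>J$ gives $|V_a|\le J|\alpha_a|+(2U_a/J)^{1/2}$ for every $J\ge1$. Hence $V_a^2=o(U_a)$. Since the $\bar a$ span $\br^d$,
$$|\bar\theta|^2\ll\sum_a\alpha_a^2+\varepsilon^2y^2=o(U+y^2).$$
Let $\Omega=(1+\ri y)\psi(\ri\theta)$. As $\omega$ is real at real points,
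$$\Re\Omega=\psi(0)-U+O(|\bar\theta|^2),\qquad\Im\Omega=-\sum_aV_a+O(|\bar\theta|)=o\big((U+y^2)^{1/2}\big).$$
Therefore
$$\Re\psi(\ri\theta)-\psi(0)=\frac{\Re\Omega+y\Im\Omega-(1+y^2)\psi(0)}{1+y^2}=-(1+o(1))(U+\kappa y^2).$$
The lemma follows, because $|\theta|^2\ll U+y^2$.
\end{proof}

We fix this $\rho$, and the corresponding $\kappa'$ from (A2). For $\eta\in\cU$ put $K=\lceil\varepsilon/t\rceil$. Let $\cW$ be the list of vectors $a+j\delta$ with $a\in A$ and $0\le j<K$, and define
\begin{equation}\label{G}
G(\xi)=F_K(\xi)\prod_{w\in\cW}\frac{\ip\xi w}{1-X^w}.
\end{equation}

\begin{proposition}\label{gen}
If $\varepsilon>0$ is fixed and small enough, then the following hold uniformly for $\eta\in\cU$ with $t$ small.

{\rm(i)} For each fixed $r>0$ we have $|F_K(\eta+\ri\theta)|\le e^{-c/t}F_K(\eta)$ whenever $\theta\in[-\pi,\pi]^D$ and $|(\bar\theta,\theta_D/t)|\ge r$.

{\rm(ii)} For $|\Re\xi-\eta|\le ct$, the function $F_K$ is holomorphic and $|F_K(\xi)|\le e^{C/t}F_K(\eta)$.

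{\rm(iii)} The functions $\phi_t(\sigma,s)=t\log\big(G(\eta+(\sigma,ts))/G(\eta)\big)$ satisfy the hypotheses of Lemma \ref{saddle}. The limit $\phi$ is independent of $\eta$, and the last coordinate of $Y_0$ is positive.
\end{proposition}

\begin{proof}
We have $F_K=F_\infty/\prod_a(X^aq^K;q)_\infty$ and
$$-t\log(X^aq^K;q)_\infty=\sum_{n\ge1}\frac{t\,(X^aq^K)^n}{n(1-q^n)}.$$
By (A1), \eqref{eta} and dominated convergence,
\begin{equation}\label{lim}
t\log F_K(\eta+(\sigma,ts))\to\psi(\sigma,s),
\end{equation}
uniformly on a complex neighbourhood of $\{\ri\theta:|\theta|\le\rho\}$.

For $r\le|(\bar\theta,\theta_D/t)|\le\rho$, part (i) follows from \eqref{lim} and Lemma \ref{curv}. In the remaining range,
$$|F_K|\le2^{|A|K}|F_1|\le\exp\big((\kappa'+|A|\varepsilon\log2+o(1))/t\big).$$
This proves (i) once $\varepsilon$ is so small that $\kappa'+|A|\varepsilon\log2<\psi(0)$.

In (ii), for small $c$ the point $\Re\xi$ satisfies the inequalities required of $\eta$ in (A2). So $F_K$ is holomorphic, and again $|F_K|\le2^{|A|K}|F_1|$. By periodicity we may assume $\Im\xi\in[-\pi,\pi]^D$. On the arcs covered by (A2) we have $|F_1|\le e^{C/t}$. On the remaining arc, $|F_1|\le e^{C/t}|F_\infty|\le e^{C/t}$ by (A1). Together with \eqref{lim} this gives (ii).

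For (iii), let $\chi(u)=\log(u/(1-e^{-u}))$, which is holomorphic for $|u|<2\pi$. By \eqref{G} and \eqref{lim}, $\phi_t$ converges uniformly near $0$ to
$$\phi(\sigma,s)=\psi(\sigma,s)+\sum_{a\in A}\int_0^\varepsilon\chi\big(\ip\sigma{\bar a}+u(1+s)\big)\rd u+\text{constant}.$$
The first and second derivatives of the integrals at $0$ are $O(\varepsilon)$. On the other hand, $\nabla^2\psi(0)\ge2c_0$ by Lemma \ref{curv}, and $-\partial_s\psi(0)\to\kappa>0$. So (iii) holds for small $\varepsilon$.
\end{proof}

\section{A uniform log-concave approximation for $P(x)$}\label{s4}

Fix $\varepsilon$ as in Proposition \ref{gen}. For $\eta\in\cU$ with $t$ small we have $F(\eta)>0$ by (A1). Put
$$P_\eta(y)=P(y)e^{-\ip\eta y}/F(\eta).$$
Let $E_w$ $(w\in\cW)$ be independent exponential variables of mean $1/\ip\eta w$, and let $\nu$ be the law of $\sum_wE_ww$.

\begin{theorem}\label{approx}
There is $t_0>0$ such that for every $\eta\in\cU$ with $t\le t_0$ there is a bounded function $g\ge0$ on $\br^D$ with the following properties.

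{\rm(i)} On the support of $g$ we have $|\bar y|\ll t^{-1}$ and $ct^{-2}\le y_D\le Ct^{-2}$.

{\rm(ii)} The function $g$ is log-concave, and $g(y+u)g(y-u)\le g(y)^2e^{-ct^3|u|^2}$ for all $y,u\in\br^D$.

{\rm(iii)} The function $H=\nu*g$ is log-concave, $M:=\sup H$ is positive, and
$$|P_\eta(y)-H(y)|\le e^{-c/t}M\qquad\text{for all }y\in\bz^D.$$
\end{theorem}

The constants do not depend on the distance from $\eta$ to the boundary of $\cU$.

\subsection{The circle method}

Split each $E_w$ into its integer part and its fractional part. These are independent, and the integer part is geometric. Let $\mu$ and $\beta$ be the laws of $\sum\lfloor E_w\rfloor w$ and $\sum\{E_w\}w$, so that $\nu=\mu*\beta$. Write $\hat\mu(\theta)=\int e^{-\ri\ip\theta y}\rd\mu(y)$, and similarly for $\nu$ and $\beta$. With $\xi=\eta+\ri\theta$,
$$\hat\mu(\theta)=\prod_{w\in\cW}\frac{1-e^{-\ip\eta w}}{1-X^w},\qquad\hat\nu(\theta)=\prod_{w\in\cW}\frac{\ip\eta w}{\ip\xi w}.$$
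Since $\hat\beta=\hat\nu/\hat\mu$, the definitions of $F_K$ and $G$ give
\begin{equation}\label{box}
\frac{F(\xi)}{F(\eta)}=\hat\mu(\theta)\frac{F_K(\xi)}{F_K(\eta)},\qquad\frac{F_K(\xi)}{F_K(\eta)}=\hat\beta(\theta)\frac{G(\xi)}{G(\eta)}.
\end{equation}
By the first identity, $P_\eta=\mu*Q$ on $\bz^D$, where
$$Q(y)=\frac1{(2\pi)^D}\int_{[-\pi,\pi]^D}\frac{F_K(\eta+\ri\theta)}{F_K(\eta)}e^{\ri\ip\theta y}\rd\theta,\qquad\sum_{y\in\bz^D}Q(y)=1.$$

Apply Lemma \ref{saddle} to the functions $\phi_t$ of Proposition \ref{gen}(iii). Choose $r<1$, and choose $r'$ less than half the last coordinate of $Y_0$. Write $Q=\mathcal M+\mathcal E$, where $\mathcal M$ is the contribution of the major arc $|(\bar\theta,\theta_D/t)|\le r$.

\subsection{The estimate of $\mathcal E$}

By Proposition \ref{gen}(i),
\begin{equation}\label{minor}
|\mathcal E(y)|\le e^{-c/t}\qquad(y\in\bz^D).
\end{equation}
For distant $y$ we move the whole contour to $\Re\xi=\eta-ct\,y/|y|$. Proposition \ref{gen}(ii) then gives $|Q(y)|\le e^{C/t-ct|y|}$, and so
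\begin{equation}\label{tail}
\sum_{|y|>t^{-3}}|Q(y)|\le e^{-c/t}.
\end{equation}

\subsection{The estimate of $\mathcal M$ and the proof of Theorem \ref{approx}}

For $y\in\br^D$ put $Y=(t\bar y,t^2y_D)$ and
$$g_0(y)=\frac1{(2\pi)^D}\int_{|(\bar\theta,\theta_D/t)|\le r}\frac{G(\eta+\ri\theta)}{G(\eta)}e^{\ri\ip\theta y}\rd\theta=\frac t{(2\pi)^D}I_t(Y).$$
By the second identity in \eqref{box}, $\mathcal M=\beta*g_0$. Define $g(y)=g_0(y)$ if $|Y-Y_0|\le r'$, and $g(y)=0$ otherwise.

Part (i) of the theorem is clear. Part (ii) follows from Lemma \ref{saddle}(ii), because the linear map $y\mapsto Y$ satisfies $|Y|\ge t^2|y|$. By Pr\'ekopa's theorem $H$ is log-concave.

By Lemma \ref{saddle}(i), $|g-g_0|\le e^{-c/t}$ everywhere. With \eqref{minor} this gives $|Q-\beta*g|\ll e^{-c/t}$ on $\bz^D$. Both $\beta$ and $g$ are supported in a ball $|y|\ll t^{-2}$. Summing over $|y|\le t^{-3}$ and using \eqref{tail}, we obtain
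\begin{equation}\label{l1}
\sum_{y\in\bz^D}|Q(y)-(\beta*g)(y)|\le e^{-c/t}.
\end{equation}
Let $\mu_0$ be the largest point mass of $\mu$. Since $P_\eta-H=\mu*(Q-\beta*g)$ on $\bz^D$, we get $|P_\eta-H|\le e^{-c/t}\mu_0$ there.

It remains to compare $\mu_0$ with $M$. By \eqref{l1}, the values of $\beta*g$ on $\bz^D$ sum to at least $1/2$. Only $O(t^{-2D})$ of them are nonzero, so one of them is $\gg t^{2D}$. As $H=\mu*(\beta*g)$ is a convolution of nonnegative terms, $M\gg t^{2D}\mu_0$. This proves (iii), after decreasing $c$.\qed

\section{Log-concavity of $P(x)$}\label{s5}

We keep the notation of Theorem \ref{approx}, and decrease $t_0$ where necessary.

\subsection{The choice of $\eta$ and the proof of Theorem \ref{main2}}

\begin{lemma}\label{loc}
{\rm(i)} For $y\in\br^D$ and $u\in\cC$ we have $H(y+u)\ge e^{-\ip\eta u}H(y)$.

{\rm(ii)} If $x\in\br^D$ and $H(x)\ge M/2$, then $ct^{-2}\le\ell(x)\le Ct^{-2}$.
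\end{lemma}

\begin{proof}
The density of $\nu$ is a constant multiple of $e^{-\ip\eta y}T(y)$, where $T(y)$ is the $(|\cW|-D)$-dimensional volume of the polytope $\{s\in\br_{\ge0}^{\cW}:\sum s_ww=y\}$. The function $T$ is homogeneous of degree $|\cW|-D$. Translating the polytope shows that $T(y+u)\ge T(y)$ for $u\in\cC$, and (i) follows.

If $H(x)>0$, then $x\in y+\cC$ for some $y$ in the support of $g$. Hence $\ell(x)\ge\ell(y)\ge ct^{-2}$, by Theorem \ref{approx}(i).

For the upper bound, take $y_1=Ct^{-2}\delta$, with $C$ so large that $y_1-y/2\in\cC$ for every $y$ in the support of $g$. For such $y$,
$$T(x-y)\le2^{|\cW|}\,T\Big(\frac{x-y}2\Big)\le2^{|\cW|}\,T\Big(\frac x2+y_1-y\Big).$$
Integrating against $e^{-\ip\eta{x-y}}g(y)$ gives
$$H(x)\le2^{|\cW|}e^{\ip\eta{y_1-x/2}}H(x/2+y_1)\le e^{C/t-\ip\eta x/2}M.$$
So $H(x)\ge M/2$ implies $t\,\ell(x)\le\ip\eta x\le C/t$.
\end{proof}

\begin{proposition}\label{tilt}
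Let $x\in\bz^D$ have sufficiently large depth. Then there is $\eta\in\cU$ with $t<t_0$ such that
$$t\asymp\ell(x)^{-1/2},\qquad H(x)\ge M/2,\qquad P_\eta(x)\ge\big(1-e^{-c\sqrt{\ell(x)}}\big)\max_{\bz^D}P_\eta>0.$$
\end{proposition}

\begin{proof}
Since $F(\eta)>0$ for small $t$, the function $P$ takes a positive value. For $\eta\in\cU$ put $\Lambda(\eta)=\log\max_yP(y)e^{-\ip\eta y}$. The terms tend to $0$ as $|y|\to\infty$, locally uniformly in $\eta$. So $\Lambda$ is convex, and locally it is the maximum of finitely many affine functions.

Put $\gamma=e^{-\sqrt{\ell(x)}}$ and minimize
$$\Lambda(\eta)+\ip\eta x-\gamma\sum_{a\in A}\log\ip\eta a$$
over the bounded set $\{\eta\in\cU:t\le t_0\}$. The first two terms are bounded below on this set, and the last tends to $+\infty$ at the boundary of $\cU$. So the minimum is attained, say at $\eta$. The first order condition there reads
\begin{equation}\label{kkt}
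x+\lambda\delta=x'+\gamma\sum_{a\in A}\frac a{\ip\eta a}.
\end{equation}
Here $x'$ lies in the convex hull of the lattice points where $P_\eta$ attains its maximum $M_0$. The multiplier $\lambda\ge0$ vanishes unless $t=t_0$.

For every $y\in\br^D$, the set $y+\cC$ contains a lattice point at bounded distance from $y$. So Lemma \ref{loc}(i), \eqref{eta} and Theorem \ref{approx}(iii) give $M_0=(1+O(t))M$.

At each maximum point of $P_\eta$ we have $H\ge M_0-e^{-c/t}M$. Since $H$ is log-concave, the same bound holds at $x'$. By \eqref{kkt} and Lemma \ref{loc}(i),
\begin{equation}\label{top}
H(x+\lambda\delta)\ge e^{-\gamma|A|}\big(M_0-e^{-c/t}M\big)\ge M/2.
\end{equation}
Now Lemma \ref{loc}(ii) gives $\ell(x)+\lambda\asymp t^{-2}$. If $\ell(x)$ is large, this forces $t<t_0$. Then $\lambda=0$ and $t\asymp\ell(x)^{-1/2}$. The bound for $P_\eta(x)$ follows from \eqref{top} and Theorem \ref{approx}(iii).
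\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Proposition \ref{tilt}, $P(x)>0$ and
$$P(y)\le\big(1+e^{-c\sqrt{\ell(x)}}\big)P(x)\,e^{\ip\eta{y-x}}\qquad\text{for all }y\in\bz^D.$$
Take $y=x_j$, raise to the power $\lambda_j$, and multiply over $j$.
\end{proof}

\subsection{Transversal directions and the proof of Theorem \ref{main1}}

An exponential density is not strictly log-concave, so the strict concavity of $\log g$ does not pass directly to $\log H$. We group the variables $E_w$ into the sums of Lemma \ref{family}. The variables left over will all belong to vectors in one facet.

\begin{proposition}\label{strict}
If $H(x)\ge M/2$ and $v\in\bz^D$ is transversal, then
$$H(x+v)H(x-v)\le(1-ct^3)H(x)^2.$$
\end{proposition}

\begin{proof}
Write $\eta=\sum c_i\ell_i$ with $c_i\ge0$ and $\sum c_i=t$, and fix an index $i$ with $c_i$ largest. Let $A_0$ be the sublist of those $a\in A$ with $\ell_i(a)=0$. For $a\in A_0$ put $a'=a+\delta$ and $J_a=K-1$. For the other $a$ put $a'=a$ and $J_a=K$.

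In both cases $\ip\eta{a'}\ge c_i\ell_i(a')\gg t$. With \eqref{eta} this shows that $\lambda_a:=\ip\eta{a'}/t\asymp1$. Write $E_{a'+j\delta}=e_j/(t(\lambda_a+j))$, where the $e_j$ have mean $1$. Then
$$\sum_{0\le j<J_a}E_{a'+j\delta}\,(a'+j\delta)=\frac{a'-\lambda_a\delta}t\sum_{0\le j<J_a}\frac{e_j}{\lambda_a+j}+\frac\delta t\sum_{0\le j<J_a}e_j.$$
Up to a constant vector, this equals $L_aZ_a$. Here $Z_a$ has a density $f_a$ as in Lemma \ref{family}, and $L_a:\br^2\to\br^D$ is linear with $\|L_a\|\ll\sqrt K/t\ll t^{-3/2}$. Consequently there is a vector $x_0$ such that $H(y)=\int\Phi_y$ for all $y$, where
$$\Phi_y(s,z)=g\Big(y-x_0-\sum_{a\in A_0}s_aa-\sum_{a\in A}L_az_a\Big)\prod_{a\in A_0}\ip\eta a\,e^{-\ip\eta as_a}\mathbf 1_{s_a\ge0}\prod_{a\in A}f_a(z_a).$$

Apply Lemma \ref{family} with $\alpha=1/(4|A|)$, and let $\Omega$ be the set of $(s,z)$ with $|z_a|\le R$ for all $a$. By part (ii) of that lemma, the integral of $\Phi_x$ over $|z_a|>R$ is at most
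$$\int H(x-L_az')\rd m(z')\le\alpha M.$$
Therefore
\begin{equation}\label{good}
\int_\Omega\Phi_x\ge H(x)-M/4\ge H(x)/2.
\end{equation}

For arbitrary increments $\dot s,\dot z$, consider
$$\Pi=\Phi_{x+v}(s+\dot s,z+\dot z)\,\Phi_{x-v}(s-\dot s,z-\dot z).$$
Every factor of $\Phi$ is log-concave, so $\Pi\le\Phi_x(s,z)^2$ always. Now let $(s,z)\in\Omega$, and put
$$u=v-\sum_{a\in A_0}\dot s_aa-\sum_{a\in A}L_a\dot z_a.$$
Theorem \ref{approx}(ii) and Lemma \ref{family}(i) give
$$\Pi\le\Phi_x(s,z)^2\exp\Big(-ct^3|u|^2-c\sum_{a\in A}\min(1,|\dot z_a|^2)\Big).$$
The form $\ell_i$ vanishes on $A_0$, so $\ell_i(v)=\ell_i(u)+\sum_a\ell_i(L_a\dot z_a)$. It has rational coefficients and $v$ is transversal, so $|\ell_i(v)|\gg1$ uniformly in $v$. It follows that
$$t^3\ll t^3|u|^2+\sum_{a\in A}|\dot z_a|^2.$$
Hence $\Pi\le e^{-2\gamma}\Phi_x(s,z)^2$ on $\Omega$, with $\gamma=ct^3$.

We can thus apply \eqref{PL} with $f_\pm=\Phi_{x\pm v}$ and $f=\Phi_x\exp(-\gamma\mathbf 1_\Omega)$. Together with \eqref{good}, this gives
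$$\sqrt{H(x+v)H(x-v)}\le H(x)-(1-e^{-\gamma})\int_\Omega\Phi_x\le(1-ct^3)H(x).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Choose $\eta$ by Proposition \ref{tilt}. Then $P(x)>0$ and $H(x)\ge M/2$. By Theorem \ref{approx}(iii) and Proposition \ref{strict},
$$\frac{P(x+v)P(x-v)}{P(x)^2}=\frac{P_\eta(x+v)P_\eta(x-v)}{P_\eta(x)^2}\le1-ct^3+O(e^{-c/t}).$$
Since $t\asymp\ell(x)^{-1/2}$, the theorem follows.
\end{proof}

\subsection{The proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{hilb}]
Put $z_1=z_2$ in \eqref{gs}. Then $b_i(S^{[n]})$ is the coefficient at $x=(i-2n,n)$ of a product \eqref{prod}. The list $A$ consists of $(2,1)$, $(-2,1)$ and $b_2(S)$ copies of $(0,1)$. The list $B$ consists of $b_1(S)$ copies of each of $(1,1)$ and $(-1,1)$. The cone is $|x_1|\le2x_2$, so $\ell(x)=\min(i,4n-i)/2$ and $(e,0)$ is transversal.

If $b_1(S)>0$, Proposition \ref{adm}(i) applies directly. If $b_1(S)=0$, it applies after halving the first coordinate. Part (i) now follows from Theorem \ref{main1}.

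For (ii), $h^{i,j}(S^{[n]})$ is the coefficient of \eqref{gs} at $x=(i-n,j-n,n)$. Since $p_g(S)>0$, all four vectors $(\pm1,\pm1,1)$ occur in $A$, and the cone is $\max(|x_1|,|x_2|)\le x_3$. Thus
$$\ell(x)=\min(i,\,j,\,2n-i,\,2n-j),$$
and $(u,v,0)$ is transversal when $uv\ne0$.

If $b_1(S)>0$, then $B$ contains $(1,0,1)$ and $(0,1,1)$, and Proposition \ref{adm}(i) applies. If $b_1(S)=0$, it applies in the coordinates $((x_1+x_2)/2,(x_1-x_2)/2,x_3)$. Theorem \ref{main1} gives the claim, except when $b_1(S)=0$ and $u+v$ is odd. In that case the right side is $0$ and the left side is positive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ranks}]
The facet forms are $n+m$ and $n-m$. Apply Proposition \ref{adm}(ii) and Theorem \ref{main1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{verma}]
Identify the root lattice with $\bz^D$ through the basis $\alpha_1,\dots,\alpha_d,\delta$, where $\delta=\sum_{i=0}^dn_i\alpha_i$ is the least positive imaginary root. The generating function of $P$ is \eqref{prod} with $B$ empty. The list $A$ consists of $d$ copies of $\delta$, together with $\alpha$ and $\delta-\alpha$ for each positive finite root $\alpha$.

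The cone $\cC$ is spanned by the simple roots, and $\delta$ is interior because every $n_i$ is positive. The facet forms are $\ell_i(\sum_jx_j\alpha_j)=x_i/n_i$. The vectors $\bar a$ include a basis of $\bz^d$, so Proposition \ref{adm}(i) applies.
\end{proof}

\end{document}
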